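# Short proofs of the coding and convexity theorems for graph-based encoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabag, Huleihel and Permuter state two general theorems on unifilar finite-state channels with feedback. One says that the $Q$-graph upper bound is a convex program. The other says that every graph-based encoder yields a posterior matching scheme achieving $I(X,S;Y|Q)$. We give short, self-contained proofs of both. The coding theorem follows from one linear recursion, which shows that the expected total weight of the wrong messages is $O(n)$. It needs no message splitting, list decoding, clean-up code or capacity formula. The original coding theorem is stated informally. Our precise version adds one rule to the dithered scheme, and an example shows that some addition is necessary.

## 1. Known results and what is new

Sabag, Permuter and Pfister [2] bounded feedback capacity above and below by expressions of the form $I(X,S;Y|Q)$. They started from the multi-letter capacity formula of [3]. Sabag, Huleihel and Permuter [1] added two general theorems.

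**Convexity [1, Theorem 4].** The upper bound is a convex program in the joint distribution. The proof applies the log-sum inequality term by term. See also the recent account [9, Theorem 4.6] and the related duality bound [10].

**Coding [1, Theorem 5].** For every BCJR-invariant input, a posterior matching scheme achieves $I(X,S;Y|Q)$. The theorem is labelled informal, and its analysis is omitted because of its "many technical details". A footnote says that dithering and message splitting must be added.

For the proof, [1] refers to Sabag, Permuter and Kashyap [4], who treat input-constrained binary channels. Their scheme splits message intervals, produces a list of candidates, and then uses a separate block code to select from the list. I know of no simpler proof that covers [1, Theorem 5], and of no complete written proof for all unifilar channels.

For memoryless channels, posterior matching is due to Shayevitz and Feder [5]. Li and El Gamal [6] introduced a random cyclic shift, or dither, and analysed three regimes of the true message's posterior. Shayevitz and Feder [7] gave a short proof for a dithered scheme with a continuous message point and interval decoding. Neither proof treats channel states. Anastasopoulos and Wu [8] study variable-length codes for unifilar channels.

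**What is new.**

1. Theorem 1 is a complete coding theorem for every graph-based encoder. The scheme keeps the matching formula, weight update and decoder of [1]. In place of splitting, a message of large weight receives its own dither. The proof uses a counting argument, Markov's inequality and the law of large numbers for finite Markov chains. It also gives a finite-length error bound and does not need aperiodicity.
2. Theorem 2 derives convexity from a one-line identity. The same identity shows directly that the program bounds capacity, without using [2] or [3]. The original convexity proof was already short, so the larger simplification is in item 1.
3. Proposition 3 shows that the scheme printed in [1] can fail, even with a common dither. Some repair is therefore required.

The common dither comes from [6]. The last step of the error bound is familiar from random coding; compare [11]. Theorem 2 uses the textbook time-sharing argument and the occupation measures of Markov decision theory [12]. The channel-specific evaluations in [1] are applications of the general bounds and are not rederived here.

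## 2. Setting and statements

All alphabets are finite and logarithms are to base 2. In state $s$, the input $x$ produces the output $y$ with probability $W(y|x,s)$, and the state becomes $f(s,x,y)$. Both terminals know the initial state $s_0$, and the encoder sees all past outputs. The feedback capacity $C_{\rm fb}$ is the supremum of the rates achievable with vanishing average error.

A *$Q$-graph* is a finite set of nodes, an initial node $q_0$, and an update rule $Q_t=g(Q_{t-1},Y_t)$.

### 2.1 Graph-based encoders

An input law $P(x|s,q)$ defines a Markov chain on pairs. From $(s,q)$, draw $x\sim P(\cdot|s,q)$ and $y\sim W(\cdot|x,s)$, and move to $(f(s,x,y),g(q,y))$.

Assume that this chain has a unique stationary law $\pi$. The support of $\pi$ is then its only closed class. For $\pi(q)>0$ put
$$T(y|q)=\sum_{s,x}\pi(s|q)P(x|s,q)W(y|x,s),$$
and let
$$I=I(X,S;Y|Q)=\sum_{s,q,x,y}\pi(s,q)P(x|s,q)W(y|x,s)\log\frac{W(y|x,s)}{T(y|q)}.$$

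The input is *BCJR-invariant* if, for every $s'$ and whenever $\pi(q)T(y|q)>0$,
$$\sum_{s,x:\ f(s,x,y)=s'}\pi(s|q)P(x|s,q)\,\frac{W(y|x,s)}{T(y|q)}=\pi\big(s'\,|\,g(q,y)\big).\tag{1}$$
A *graph-based encoder* is a $Q$-graph together with such an input.

### 2.2 The scheme

Order the input alphabet and let $F_{s,q}$ be the distribution function of $P(\cdot|s,q)$. For real $u$ define
$$\varphi_{s,q}(u)=\min\{x:\ F_{s,q}(x)>u \bmod 1\}.$$
The set $\varphi_{s,q}^{-1}(x)$ consists of the integer translates of one interval of length $P(x|s,q)$.

Fix a block length $n$ and messages $1,\dots,M$. Let $\kappa$ be the least positive value of $\pi(s|q)P(x|s,q)$, and set $\delta=\kappa/n$. The terminals share independent dithers $U_t$ and $U_{t,m}$, all uniform on $[0,1)$.

For each message $m$, both terminals keep a weight $\lambda(m)$, initially $1/M$, and a state $s(m)$, initially $s_0$. Messages of weight zero are discarded. A remaining message is *light* if $\lambda(m)\le\delta$ and *heavy* otherwise.

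At time $t=1,\dots,n$, with current node $q$, the terminals proceed as follows.

1. **Match.** Each light message is assigned the input
$$x(m)=\varphi_{s(m),q}\big(U_t+\Lambda(m)\big),\qquad \Lambda(m)=\frac1{\pi(s(m)|q)}\sum_{\substack{m'<m\ \text{light}\\ s(m')=s(m)}}\lambda(m').$$
Each heavy message is assigned $x(m)=\varphi_{s(m),q}(U_{t,m})$.
2. **Send.** The encoder sends $x(m^*)$, where $m^*$ is the true message. The output $y$ is observed.
3. **Update.** Simultaneously set
$$\lambda(m)\leftarrow\lambda(m)\frac{W(y|x(m),s(m))}{T(y|q)},\qquad s(m)\leftarrow f(s(m),x(m),y),\qquad q\leftarrow g(q,y).$$

After $n$ steps the decoder outputs a message of largest weight.

By Bayes' rule, the weights are proportional to the posterior probabilities of a uniform message given the outputs and dithers. Treating every message as light and setting $U_t=0$ gives exactly the scheme printed in [1].

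**Theorem 1 (coding).** *Fix a graph-based encoder.*

*(a) If $\pi(s_0,q_0)>0$, then for every true message,*
$$\Pr(\text{error})\le \mathbb E\min\Big\{1,\ e\,(3n+\kappa^{-1})\,M\,2^{-\imath_n}\Big\},\qquad \imath_n=\sum_{t=1}^n\log\frac{W(Y_t|X_t,S_{t-1})}{T(Y_t|Q_{t-1})}.\tag{2}$$
*The expectation is over the Markov chain of §2.1 started at $(s_0,q_0)$.*

*(b) The scheme achieves every rate $R<I$. If $\pi(s_0,q_0)=0$, it is preceded by $o(n)$ inputs that do not depend on the message. The dithers can be fixed to give deterministic codes, so $C_{\rm fb}\ge I$.*

### 2.3 The convex program

For a probability mass function $d(s,q,x,y)$, put
$$J(d)=H_d(Y|Q)-\sum_{s,q,x,y}d(s,q,x,y)\,H\big(W(\cdot|x,s)\big).$$
Call $d$ *feasible* if it satisfies the channel law and stationarity:
$$d(s,q,x,y)=W(y|x,s)\sum_{y'}d(s,q,x,y'),\tag{3}$$
$$(S,Q)\ \text{ and }\ \big(f(S,X,Y),\,g(Q,Y)\big)\ \text{ have the same law under } d.\tag{4}$$
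Under (3) we have $J(d)=I_d(X,S;Y|Q)$.

The program of [1] minimizes $-J$ over feasible $d$. It also carries the next state and next node as coordinates. These are functions of $(s,q,x,y)$, so the two descriptions differ only by a linear change of variables.

**Theorem 2 (convexity).** *For every unifilar channel and every $Q$-graph, the constraints are affine and $J$ is concave, so the program is convex. Moreover,*
$$C_{\rm fb}\le\max_{d\ \text{feasible}}J(d).$$

## 3. Proof of Theorem 1

Fix $m^*$ and suppose that $\pi(s_0,q_0)>0$.

The support of $\pi$ is closed, and a message survives only by making a transition of positive probability. Hence every surviving message has $\pi(s(m),q)>0$. The true message survives almost surely, and its transition makes $T(Y_t|Q_{t-1})$ positive. So the scheme never divides by zero.

Let $\mathcal F_t$ be the full history of dithers and outputs through time $t$. Let $\mathcal G_t\subseteq\mathcal F_t$ be the history $(X^t,Y^t)$ of actual inputs and outputs. It determines $S_t$ and $Q_t$. Call a message $m\ne m^*$ *wrong*, and define:

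- $A_t(s)$, the total weight of wrong messages in state $s$ after step $t$;
- $B_t(s,x)$, the part of $A_{t-1}(s)$ carried by messages assigned input $x$ at step $t$.

### Step 1. The true message follows the Markov chain

Whether $m^*$ is light or heavy, the argument of $\varphi$ is uniform modulo 1 given $\mathcal F_{t-1}$. Therefore
$$\Pr(X_t=x,Y_t=y\mid\mathcal F_{t-1})=P(x|S_{t-1},Q_{t-1})\,W(y|x,S_{t-1}).$$
This is the chain of §2.1. The right side depends only on $\mathcal G_{t-1}$, so $(X_t,Y_t)$ is conditionally independent of $\mathcal F_{t-1}$ given $\mathcal G_{t-1}$. In particular,
$$\mathbb E[A_{t-1}(s)\mid\mathcal G_t]=\mathbb E[A_{t-1}(s)\mid\mathcal G_{t-1}].\tag{5}$$

### Step 2. Each input receives little more than its share of the wrong weight

Fix $s$ and $x$. Write $q=Q_{t-1}$, $a=\pi(s|q)$ and $p=P(x|s,q)$. We claim that
$$\mathbb E[B_t(s,x)\mid\mathcal F_{t-1},X_t,Y_t]\le\Big(1+\frac1n\Big)\,p\,\big(A_{t-1}(s)+3a\big).\tag{6}$$
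If $ap=0$, then $B_t(s,x)=0$. Otherwise $\delta\le ap/n$. Split $A_{t-1}(s)=L+H$ into its light and heavy parts.

The dither of a wrong heavy message is independent of $(\mathcal F_{t-1},X_t,Y_t)$. So the heavy messages contribute exactly $pH$ to the expectation.

For the light messages we prove a bound that holds for every value of $U_t$. The light messages in state $s$, possibly including $m^*$, have total weight at most $L+\delta\le L+a$. Their points $U_t+\Lambda(m)$ therefore lie in a segment of length $L/a+1$. This segment meets at most $L/a+3$ of the intervals that make up $\varphi_{s,q}^{-1}(x)$.

Consider the messages whose points lie in one such interval. The distance from the point of $m$ to the next point is $\lambda(m)/a$, and the interval has length $p$. So all these messages except the last have total weight at most $ap$. The last has weight at most $\delta\le ap/n$.

The light messages thus contribute at most
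$$\Big(\frac La+3\Big)\,ap\,\Big(1+\frac1n\Big)=\Big(1+\frac1n\Big)\,p\,(L+3a).$$
Adding $pH$ proves (6).

### Step 3. The expected wrong weight is $O(n)$

Put $c_0=1/\kappa$ and $c_t=(1+1/n)(c_{t-1}+3)$. Since $(1+1/n)^n\le e$, we have $c_t\le e(3n+\kappa^{-1})$ for $t\le n$. We show by induction that
$$\mathbb E[A_t(s)\mid\mathcal G_t]\le c_t\,\pi(s|Q_t)\qquad\text{for all }s.\tag{7}$$

For $t=0$, all the weight is in state $s_0$, and $\pi(s_0|q_0)\ge\kappa$.

For the inductive step, write $q=Q_{t-1}$ and $y=Y_t$. Take the expectation of (6) given $\mathcal G_t$, and apply (5) and the induction hypothesis. This gives
$$\mathbb E[B_t(s,x)\mid\mathcal G_t]\le c_t\,\pi(s|q)P(x|s,q).$$
The update rule says that
$$A_t(s')=\sum_{s,x:\ f(s,x,y)=s'}B_t(s,x)\,\frac{W(y|x,s)}{T(y|q)}.$$
Both $q$ and $y$ are determined by $\mathcal G_t$. So the last two displays and BCJR invariance (1) give
$$\mathbb E[A_t(s')\mid\mathcal G_t]\le c_t\,\pi\big(s'\,|\,g(q,y)\big),$$
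which is (7).

### Step 4. Conclusion

The final weight of $m^*$ is $2^{\imath_n}/M$, which is determined by $\mathcal G_n$. An error requires $\sum_sA_n(s)\ge 2^{\imath_n}/M$. By (7) and Markov's inequality,
$$\Pr(\text{error}\mid\mathcal G_n)\le\min\{1,\ c_nM2^{-\imath_n}\}.$$
Taking expectations proves (a).

For (b), the tuples $(S_{t-1},Q_{t-1},X_t,Y_t)$ form a finite Markov chain that is irreducible on the support of its stationary law $\pi PW$. By the law of large numbers for such chains, time averages converge almost surely to stationary means. Hence $\imath_n/n\to I$. For $M=\lceil2^{nR}\rceil$ with $0\le R<I$, the right side of (2) tends to zero by bounded convergence.

If $\pi(s_0,q_0)=0$, first send $\lceil\sqrt n\,\rceil$ inputs $\varphi_{S,Q}(U)$, using the current pair $(S,Q)$ and a fresh shared dither each time. These inputs do not depend on the message, so both terminals can track the state. With probability tending to one, the chain has by then entered its only closed class. Start the scheme from the pair reached, and declare an error if that pair is outside the class.

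Finally, some value of the dithers has average error no larger than the mean over all dithers. Fixing that value gives a deterministic code. ∎

## 4. Proof of Theorem 2

**Convexity.** The constraints are affine by inspection. Let $\bar d=\sum_b\alpha_bd_b$ be a mixture. Draw an index $B\sim\alpha$, and then draw $(S,Q,X,Y)\sim d_B$. The linear part of $J$ cancels, leaving
$$J(\bar d)-\sum_b\alpha_bJ(d_b)=H(Y|Q)-H(Y|Q,B)\ \ge\ 0.\tag{8}$$
This proves [1, Theorem 4].

**The capacity bound.** Take a code of length $n$ whose message $V$ is uniform on $M$ values and whose error probability is $\varepsilon$. Let $d_t$ be the law of $(S_{t-1},Q_{t-1},X_t,Y_t)$, and put $\bar d=\frac1n\sum_td_t$.

The node $Q_{t-1}$ is a function of $Y^{t-1}$, and $(X_t,S_{t-1})$ is a function of $(V,Y^{t-1})$. Fano's inequality and (8) therefore give
$$(1-\varepsilon)\log M-1\le\sum_{t=1}^n\Big[H(Y_t|Y^{t-1})-H(Y_t|V,Y^{t-1})\Big]\le\sum_{t=1}^nJ(d_t)\le nJ(\bar d).$$

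The law $\bar d$ satisfies (3). The two laws compared in (4) are the averages of the law of $(S_t,Q_t)$ over $0\le t<n$ and over $1\le t\le n$. They differ by at most $1/n$ in each coordinate.

Now take codes of rate at least $R$ with $n\to\infty$ and $\varepsilon\to0$. By compactness, a subsequence of the laws $\bar d$ converges to some $d^*$. This limit is feasible. Since $J$ is continuous, $R\le J(d^*)$. ∎

## 5. Complements

Neither proof above depends on this section.

### 5.1 The printed scheme needs a repair

The following example uses redundant inputs, which Li and El Gamal [6] exclude by hypothesis.

**Proposition 3.** *Take one state, one node, $X$ uniform on $\{0,1,2,3\}$, and $Y=X\bmod2$. This input is BCJR-invariant and $I=1$. Suppose that every message is treated as light and that $M=2^k$ with $k\ge1$. Then the average error is at least $1/2$, for every $n$ and every dither sequence.*

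*Proof.* Pair $m$ with $m+M/2$ for $m\le M/2$. Suppose that the survivors form whole pairs, that their number $N\ge4$ is a power of two, and that each has weight $1/N$.

Their points are equally spaced modulo 1, and the points of partners differ by $1/2$. So partners receive inputs of the same parity, and each parity is assigned to exactly $N/2$ messages. After the step there are $N/2$ survivors, in whole pairs, each of weight $2/N$.

After $k-1$ steps only the true pair remains. From then on its two points differ by their common weight, which takes the values $1/2,1,2,4,\dots$. Their inputs still have the same parity. Partners therefore produce identical output sequences, and at most one message in each pair is decoded correctly. ∎

Exact splitting of message intervals does not cure this example. For a continuous message point $\theta\in[0,1)$, the posterior density remains $1/2$-periodic, so $\theta$ and $\theta+1/2$ produce the same outputs. A clean-up phase as in [4] can separate such candidates. Our rule for heavy messages separates them within a single phase.

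### 5.2 The scheme keeps the low complexity of posterior matching

Giving every message its own dither would be ordinary random coding, with exponentially many codewords to track. Here very few messages use their own dither. By (7), the expected number of heavy messages at any step is at most $1+c_n/\delta=O(n^2)$, whatever the value of $M$.

As in [6], store the messages in runs of consecutive indices with identical input histories. Messages in one run share a weight and a state. At each step, a new break between runs can arise in only two ways.

- It is adjacent to a heavy message. There are $O(n^2)$ such breaks in expectation.
- A jump of $\varphi_{s,q}$ separates two light messages. By Step 2, their points lie in a segment of length at most $A_{t-1}(s)/\pi(s|q)+1$. By (7), there are $O(n)$ such breaks in expectation.

The expected number of runs is thus $O(n^3)$ throughout. The points within a light run form an arithmetic progression, so each resulting run is computed with $O(1)$ operations. Encoding and decoding with random dithers therefore take $O(n^4)$ expected real arithmetic and rounding operations. The constants depend only on the channel and the graph-based encoder.
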